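\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[A short proof that $\gamma(C_\ell^-)=0$]
{A short proof that tight cycles minus one edge have codegree Tur\'an density zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piga, Sales, and Sch\"ulke showed that, for every~$\ell\geq5$, linear minimum codegree forces a large $3$-uniform hypergraph to contain a tight cycle of length~$\ell$ minus one edge.
We derive this from a single convexity estimate.
The proof is self-contained, finds every length directly, and uses neither supersaturation nor Ramsey's theorem.
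\end{abstract}

\maketitle

\section{Introduction}

A \emph{hypergraph}~$H=(V,E)$ is $3$-uniform in this note, so its edges are three-element subsets of~$V$.
The \emph{codegree} of two distinct vertices is the number of edges containing both, and~$\delta_2(H)$ is the smallest codegree in~$H$.
For a hypergraph~$F$, let~$\ex_2(n,F)$ be the largest value of~$\delta_2(H)$ among the $n$-vertex hypergraphs~$H$ with no copy of~$F$.
The \emph{codegree Tur\'an density}
\[
\gamma(F)=\lim_{n\to\infty}\frac{\ex_2(n,F)}{n}
\]
goes back to Mubayi and Zhao~\cite{MZ}.
They established the existence of the limit, and also a supersaturation theorem, which implies that blowing up~$F$ does not change~$\gamma(F)$.
We refer to~\cite{BCL} for a survey of this and related densities.

The \emph{tight cycle}~$C_\ell$ has~$\ell$ cyclically ordered vertices, any three consecutive ones forming an edge, and deleting one of its edges gives~$C_\ell^-$.
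Balogh, Clemen, and Lidick\'y~\cite{BCL} bounded~$\gamma(C_\ell^-)$ by means of flag algebras, and Piga, Sales, and Sch\"ulke~\cite{PSS} then determined it.
Our purpose is to give a simpler proof of their result.

\begin{theorem}[Piga, Sales, and Sch\"ulke]\label{thm:main}
We have~$\gamma(C_\ell^-)=0$ for all integers~$\ell\geq5$.
\end{theorem}

The proof in~\cite{PSS} reduces the problem to~$\ell=5$ by supersaturation and induction on~$\ell$.
It then builds nested neighbourhoods, each carrying a family of paths in a link graph, and applies the pigeonhole principle to these families.
Ding, Lamaison, Liu, Wang, and Yang~\cite{DLLWY} recovered the theorem from their work on layered hypergraphs, which relies on repeated use of Ramsey's theorem.
Building on their idea, Sarkies~\cite{S} found a short argument that extends to higher uniformities.
It combines supersaturation, the hypergraph Ramsey theorem, and Erd\H{o}s' theorem on complete partite hypergraphs~\cite{E}.
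Further generalisations, again using Ramsey theory, appear in~\cite{DHJLL,LZ}.

The only tool in our proof is Lemma~\ref{lem:box}, a form of the classical convexity count of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} and Erd\H{o}s~\cite{E}.
It yields three vertices~$u,v,w$ and two complete tripartite subhypergraphs, one separating~$\{u,v\}$ from~$w$ and the other separating~$u$ from~$\{v,w\}$.
The idea of choosing vertices from nested sets is taken from~\cite{PSS}, and a triple split in these two ways is implicit in the ordered links of~\cite{DLLWY,S}.
The simplification is that one lemma does the work of three steps in~\cite{PSS}: it creates the nested sets, it replaces the pigeonhole argument, and it leaves enough room to write down~$C_\ell^-$ without any reduction to~$\ell=5$.

\section{Proof of Theorem~\ref{thm:main}}

Fix~$\ell\geq5$ and~$\eps\in(0,1)$, and put
\[
c=\tfrac12(\eps/2)^{\ell^2}
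\qquad\text{and}\qquad
t=\lceil \ell^2/c\rceil\,.
\]
Let~$H=(V,E)$ be a hypergraph on~$n\geq t/c^{t}$ vertices with~$\delta_2(H)\geq\eps n$.
We have to find a copy of~$C_\ell^-$ in~$H$.

A \emph{box} is a triple~$(X,Y,Z)$ of nonempty subsets of~$V$ such that~$xyz\in E$ for all~$x\in X$,~$y\in Y$, and~$z\in Z$.
The three parts of a box are disjoint, because an edge has three distinct vertices.

\begin{lemma}\label{lem:box}
For any sets~$A,B\subseteq V$ of size at least~$t$, not necessarily disjoint, there is a box~$(X,Y,Z)$ with~$X\subseteq A$, $Y\subseteq B$, $|X|=|Z|=\ell$, and~$|Y|\geq c|B|$.
\end{lemma}

\begin{proof}
Choose~$x_1,\dots,x_\ell\in A$ and~$z_1,\dots,z_\ell\in V$ uniformly and independently at random, and fix~$y\in B$.
Since~$x_1\neq y$ with probability at least~$1/2$, the codegree condition gives~$\mathbb P(x_1yz_1\in E)\geq\eps/2$.
We apply Jensen's inequality twice, conditioning first on~$x_1,\dots,x_\ell$ and then on~$z_1$, to get
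\[
\mathbb P(x_iyz_j\in E\text{ for all }i,j)
\geq\mathbb P(x_iyz_1\in E\text{ for all }i)^{\ell}
\geq\mathbb P(x_1yz_1\in E)^{\ell^2}\geq 2c\,.
\]
Let~$X=\{x_1,\dots,x_\ell\}$ and~$Z=\{z_1,\dots,z_\ell\}$.
The probability that~$|X|<\ell$ or~$|Z|<\ell$ is at most~$2\binom{\ell}{2}/t\leq c$.
So, with probability at least~$c$, the triple~$(X,\{y\},Z)$ is a box with~$|X|=|Z|=\ell$.
For some outcome this holds for at least~$c|B|$ vertices~$y\in B$, and we let~$Y$ consist of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set~$Y_0=V$.
For~$i=1,\dots,t$ in turn, apply Lemma~\ref{lem:box} with~$A=B=Y_{i-1}$ to obtain a box~$(X_i,Y_i,Z_i)$ with~$|Y_i|\geq c^in\geq t$, and pick a vertex~$v_i\in X_i$.
For~$i<j$ we have~$v_j\in Y_{j-1}\subseteq Y_i$, whereas~$v_i\notin Y_i$.
Hence~$v_1,\dots,v_t$ are distinct.

Now apply the lemma once more, with~$A=\{v_1,\dots,v_t\}$ and~$B=Y_t$, and call the resulting box~$(X,Y,Z)$.
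Take two vertices~$u=v_i$ and~$v=v_j$ of~$X$, where~$i<j$, and any~$w\in Y$.
Writing~$(X',Y',Z')$ for~$(X_i,Y_i,Z_i)$, we have three distinct vertices
\begin{equation}\label{eq:uvw}
u\in X\cap X'\,,\qquad v\in X\cap Y'\,,\qquad w\in Y\cap Y'\,.
\end{equation}

These two boxes contain the desired copy of~$C_\ell^-$.
Depending on the residue of~$\ell$ modulo~$3$, consider the following sequence of length~$\ell+1$, in which~$k\geq0$ and exponents denote repetition:
\begin{alignat*}{2}
&v\;(Z\,Y\,X)^{k}\;Z\;w\;u\;Z'\;v &\qquad&\text{if }\ell=3k+5\,,\\
&v\;(Y\,Z\,X)^{k+1}\;Y\;Z\;v &&\text{if }\ell=3k+6\,,\\
&v\;(Y\,Z\,X)^{k}\;Y\;Z\;u\;w\;Z'\;X'\;v &&\text{if }\ell=3k+7\,.
\end{alignat*}
Replace each capital letter by a vertex of that set which does not yet occur in the sequence.
This is possible, since each of the sets has at least~$\ell$ elements (note that~$|Y|\geq ct\geq\ell$) and only~$\ell$ vertices are used altogether.
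By~\eqref{eq:uvw}, any three consecutive terms come from the three parts of~$(X,Y,Z)$ or from the three parts of~$(X',Y',Z')$, so they form an edge.
Identifying the two ends of the sequence, we obtain~$\ell$ cyclically ordered vertices in which every consecutive triple is an edge, except possibly the one centred at~$v$.
Thus~$H$ contains~$C_\ell^-$.
\end{proof}

\section{Concluding remarks}

Taking~$\eps=(\log n)^{-1/(\ell^2+1)}$ in the proof shows that, for fixed~$\ell\geq5$ and large~$n$,
\[
\ex_2(n,C_\ell^-)\leq \frac{n}{(\log n)^{1/(\ell^2+1)}}\,.
\]
We chose the constants for brevity, and for~$\ell=5$ the argument in~\cite{PSS} gives a better exponent.

If~$3\nmid\ell$, one cannot save more than a power of~$\log n$.
This can be seen from a random construction of the kind used for off-diagonal Ramsey numbers by Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete, and Yu~\cite{CFG}.
Let~$V=\{0,1,2\}^r$ and~$n=3^r$.
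Colour each pair of vertices, independently and uniformly, by one of the coordinates in which they differ, and let the edges of~$H$ be the monochromatic triangles.
Given a pair~$xy$ of colour~$i$, each of the~$n/3$ vertices~$z$ with~$z_i\notin\{x_i,y_i\}$ completes it to an edge with probability at least~$1/r^2$, independently of the others.
For large~$r$, Chernoff's inequality and the union bound therefore give a colouring with~$\delta_2(H)\geq n/(6r^2)$.

Edges of~$H$ that share a pair have the same colour.
So in a copy of~$C_\ell^-$, written as a sequence from~$v$ to~$v$ as above, all edges have one colour~$i$.
Along this sequence the $i$-th coordinate runs periodically through its three values, which forces~$3\mid\ell$.
Hence~$\ex_2(n,C_\ell^-)\geq n/(6(\log_3 n)^2)$ whenever~$3\nmid\ell$ and~$n$ is a large power of three.

\begin{question}
For~$\ell\geq5$ with~$3\nmid\ell$, is there a constant~$a_\ell$ such that
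\[
\ex_2(n,C_\ell^-)=\frac{n}{(\log n)^{a_\ell+o(1)}}\,,
\]
and if so, does it depend on~$\ell$?
\end{question}

\end{document}
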